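\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amssymb, amsthm, enumerate}
\usepackage[hyperfootnotes=false]{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{property}{Property}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
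\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\RIE}{\textup{(RIE)}}
\newcommand{\RIEs}{\textup{(RIE$^*$)}}

\title[Rough Integrals as Limits of Riemann Sums]{Rough Integrals as Limits of Riemann Sums:\\ A Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the left-point Riemann sums of all controlled paths against a c\`adl\`ag path converge along a given sequence of partitions. The criterion is a relaxation of Property (RIE) of Allan, Liu and Pr\"omel. It requires neither that the partitions contain any jump time, nor a common control function, and it extends to controlled paths of arbitrarily low regularity. We verify it for (Young) semimartingales along all adapted partitions with vanishing mesh size on which the process oscillates by $o(1/\sqrt{\log n})$, and for L\'evy and It\^o processes along all adapted partitions with mesh size $o(1/\log n)$. Both thresholds are optimal.
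\end{abstract}

\maketitle

\section{Introduction}

An investor who holds $F_u$ units of assets with price $S$ between consecutive dates $u<v$ of a partition $\cP^n$ earns $\sum_{[u,v]\in\cP^n}F_u\cdot(S_v-S_u)$. A model-free theory of continuous-time trading therefore needs conditions on a single trajectory $S$ under which such sums converge as the mesh size vanishes. F\"ollmer \cite{Follmer} showed that the existence of quadratic variation is enough for gradient strategies $F=\mathrm{D}f(S)$. Rough path theory integrates the much larger class of controlled paths \cite{Gubinelli04,FZ}, and does so continuously, but it adds to each summand a correction which is not the gain of any trade.

Property \RIE\ was designed to make this correction disappear in the limit. It is due to Perkowski and Pr\"omel \cite{PP} for continuous paths, and to Allan, Liu and Pr\"omel \cite{ALP} for c\`adl\`ag paths of finite $p$-variation, $p\in(2,3)$. It asks that the partitions be nested and exhaust the jump times of $S$, that the Riemann sums for $\int S\otimes\d S$ converge uniformly, and that the discrete iterated integrals of $S$ along all the partitions be dominated by one control function. The main theorem of \cite{ALP}, Theorem~2.14 there, states that the rough integral of a controlled path $F$ is then the uniform limit of left-point Riemann sums, provided that the partitions also exhaust the jump times of $F$.

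Allan, Kwossek, Liu and Pr\"omel \cite{AKLP} have since dropped nestedness and proved the convergence of the Euler scheme under \RIE. They verify the property for Brownian motion along equidistant partitions with $|\cP^n|^{2-4/p}\log n\to0$, for It\^o processes along dyadic partitions, and for L\'evy processes and semimartingales along particular partitions which exhaust the jump times. Das, Kwossek and Pr\"omel \cite{DKP} treat other evaluation points for continuous paths. In these works \RIE\ is a sufficient condition, confined to $p<3$. It fails for a Poisson process along every deterministic sequence of partitions.

Our first result, Theorem~\ref{thm:main}, gives a condition which is both necessary and sufficient. We call it Property \RIEs: the Riemann sums for $\int S\otimes\d S$ converge uniformly, and the discrete iterated integrals are bounded in $\rho$-variation for each $\rho>p/2$. No assumption is made on the jump times of the integrator or of the integrand. In particular, if the gains of all controlled strategies converge uniformly, then $S$ must have a rough path lift, and the limits must be rough integrals. The new property is strictly weaker than \RIE\ even for continuous paths and nested partitions, and it still yields the convergence of the Euler scheme. Theorem~\ref{thm:general} extends the characterization to every degree of roughness. For scalar paths of finite $p$-variation, with any $p\ge2$, the condition turns out to be just the uniform convergence of F\"ollmer's sums of squared increments.

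We then ask how fine the partitions have to be for semimartingales. Some rate is needed, even for nested partitions and continuous martingales, by an example of Monroe \cite{Monroe}. For the quadratic variation of Brownian motion along deterministic partitions, Dudley \cite{Dudley} proved that mesh size $o(1/\log n)$ suffices, and Fern\'andez de la Vega \cite{Vega} that this is best possible. Theorem~\ref{thm:semimartingale} shows that Dudley's condition gives the whole of Property \RIEs, for Young semimartingales with jumps and for partitions of stopping times, when the mesh size is measured by the predictable bracket. It also shows that oscillation $o(1/\sqrt{\log n})$ suffices; this goes beyond the geometrically small oscillations used by Bichteler \cite{Bichteler}, Karandikar \cite{Karandikar} and in \cite{ALP}. Neither rate can be relaxed. For instance, along the equidistant partitions of mesh size $T/n$, almost every path of a L\'evy process has convergent Riemann sums for all controlled integrands at once, adapted or not.

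Several of our tools are borrowed. Sums of iterated integrals over the intervals of a partition appear in Davie's criterion for the Euler scheme \cite{Davie}; see also \cite{PP,CF}. The language of Section~\ref{sec:general} comes from Gubinelli \cite{Gubinelli04,Gubinelli10} and Hairer \cite{Hairer}. The stopping times of Lemma~\ref{lem:martingale} are those of the jump counting proof of L\'epingle's inequality \cite{Bourgain}. Friz and Zorin-Kranich \cite{FZK} use such times to obtain moment bounds in $p$-variation for Riemann sums along adapted partitions, whereas logarithmic thresholds call for Gaussian tail bounds.

\medskip

\noindent\textbf{Organization of the paper:} Section~\ref{sec:rie} contains Property \RIEs\ and the characterization for $p\in(2,3)$. Section~\ref{sec:general} deals with arbitrary regularity, and Section~\ref{sec:stochastic} with semimartingales and the optimality of the rates.

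\section{Riemann sums and Property (RIE$^*$)}\label{sec:rie}

\subsection{Notation and preliminaries}

We fix $T>0$. A partition is a finite subset $\cP$ of an interval containing its endpoints, $[u,v]\in\cP$ means that $u<v$ are consecutive points, and $|\cP|$ is the mesh size. Throughout, $(\cP^n)_{n\in\N}$ is \emph{any} sequence of partitions of $[0,T]$ with $|\cP^n|\to0$. For paths $F,G$ we write $G_{s,t}=G_t-G_s$ and
\[
I^n(F,G)_t:=\sum_{[u,v]\in\cP^n}F_uG_{u\wedge t,v\wedge t},\qquad t\in[0,T].
\]
The product may be any bilinear map. For $I^n(S,S)$ it is the tensor product.

For a path or two-parameter function $A$ and a set $J\subseteq[0,T]$, let $\|A\|_{\rho,J}$ be the supremum of $(\sum_i|A_{s_i,s_{i+1}}|^\rho)^{1/\rho}$ over finite increasing sequences in $J$. We omit $J$ if $J=[0,T]$, and $D^\rho$ is the space of c\`adl\`ag paths with $\|A\|_\rho<\infty$. We will use the interpolation inequality
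\begin{equation}\label{eq:interpolation}
\|A\|_{\rho',J}\le\|A\|_{\rho,J}^{\rho/\rho'}\sup_{s\le t}|A_{s,t}|^{1-\rho/\rho'},\qquad\rho<\rho'.
\end{equation}

A control is a nonnegative function $w$ with $w(s,u)+w(u,t)\le w(s,t)$, such as $\|A\|_{\rho,[s,t]}^\rho$. If $w_1,w_2$ are controls and $a,b\ge0$, $a+b=\theta$, then $w_1^aw_2^b$ is the $\theta$-th power of a control. We recall Young's inequality \cite{Young} in the following form. If $\theta>1$ and $|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}|\le w(s,t)^\theta$ for all points $s<u<t$ of a partition $\cP$, then
\begin{equation}\label{eq:young}
\bigg|\sum_{[u,v]\in\cP,\,[u,v]\subseteq[s,t]}\Xi_{u,v}-\Xi_{s,t}\bigg|\le C_\theta\,w(s,t)^\theta,\qquad s<t\text{ in }\cP.
\end{equation}

\subsection{Rough paths and Property (RIE$^*$)}

Let $p\in(2,3)$ and $S\in D^p([0,T];\R^d)$. A pair $\bS=(S,A)$ is a \emph{$p$-rough path} if $A$ is c\`adl\`ag in each variable, $\|A\|_{p/2}<\infty$, and $A_{s,t}=A_{s,u}+A_{u,t}+S_{s,u}\otimes S_{u,t}$ for $s\le u\le t$. We call $(q,r)$ \emph{admissible} for $p$ if
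\[
q\ge p,\qquad\frac2p+\frac1q>1,\qquad\frac1r=\frac1p+\frac1q.
\]
The space $\cV^{q,r}_S$ of \emph{controlled paths} consists of the pairs of c\`adl\`ag paths $(F,F')$, with values in $\R^d$ and $\cL(\R^d;\R^d)$, such that $\|F'\|_q<\infty$ and $R^F_{s,t}:=F_{s,t}-F'_sS_{s,t}$ has finite $r$-variation. By \cite[Proposition~2.4]{ALP}, for a $p$-rough path and $(F,F'),(G,G')\in\cV^{q,r}_S$, the rough integral
\[
\int_0^tF\dd G:=\lim_{|\cP|\to0}\sum_{[u,v]\in\cP}\big(F_uG_{u,v}+F'_uG'_uA_{u,v}\big)
\]
exists as a limit over partitions of $[0,t]$, and there is a control $w$ such that
\begin{equation}\label{eq:remainder}
\Xi_{s,t}:=\int_s^tF\dd G-F_sG_{s,t}-F'_sG'_sA_{s,t}\quad\text{satisfies}\quad|\Xi_{s,t}|\le w(s,t)^{2/p+1/q}.
\end{equation}

The discrete iterated integrals of $S$ are
\[
A^n_{s,t}:=\sum_{[u,v]\in\cP^n,\,[u,v]\subseteq[s,t]}S_{s,u}\otimes S_{u,v},\qquad s\le t\text{ in }\cP^n.
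\]

\begin{property}[\textbf{RIE$^*$}]
A path $S\in D^p([0,T];\R^d)$ satisfies \RIEs\ with respect to $p\in(2,3)$ and $(\cP^n)_{n\in\N}$ if
\begin{itemize}
\item the sums $I^n(S,S)$ converge uniformly, to a limit which we denote by $I$, and
\item $\sup_n\|A^n\|_{\rho,\cP^n}<\infty$ for every $\rho>p/2$.
\end{itemize}
\end{property}

In Property \RIE, the second item is replaced by the existence of one control $w$ with $|A^n_{s,t}|^{p/2}\le w(s,t)$ for all $n$ and all $s\le t$ in $\cP^n$. In addition, the piecewise constant approximations of $S$ have to converge uniformly. Hence \RIE\ implies \RIEs.

\begin{lemma}\label{lem:lift}
Assume \RIEs, and let $A_{s,t}:=I_{s,t}-S_s\otimes S_{s,t}$ and $B^n:=I-I^n(S,S)$. Then $\bS=(S,A)$ is a $p'$-rough path for every $p'\in(p,3)$. Moreover, $\|B^n\|_{\rho,\cP^n}\to0$ for every $\rho>p/2$, and $A_{u,t}=B^n_{u,t}$ whenever $[u,v]\in\cP^n$ and $t\in[u,v]$.
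\end{lemma}

\begin{proof}
The path $I$ is c\`adl\`ag, being a uniform limit of such paths. The algebraic relation for $A$ and the last assertion follow from the definitions, as does
\begin{equation}\label{eq:AB}
A^n_{s,t}=A_{s,t}-B^n_{s,t},\qquad s\le t\text{ in }\cP^n.
\end{equation}
Let $s_n:=\min(\cP^n\cap[s,T])$, and define $t_n$ likewise. These points converge to $s$ and $t$ from the right, so that $A^n_{s_n,t_n}\to A_{s,t}$. Thus $\|A\|_\rho\le\sup_n\|A^n\|_{\rho,\cP^n}<\infty$ for $\rho>p/2$. By \eqref{eq:AB}, $\|B^n\|_{\rho,\cP^n}$ is bounded for all such $\rho$. Since $B^n\to0$ uniformly, \eqref{eq:interpolation} completes the proof.
\end{proof}

\subsection{The characterization}

The next lemma is the reason why no condition on jump times is needed.

\begin{lemma}\label{lem:mesh}
Suppose that $|\Xi_{s,t}|\le w(s,t)^\theta$ for a control $w$ and some $\theta>1$. Suppose also that, for each $t$, $\sum_{[u,v]\in\cP}\Xi_{u,v}\to0$ as the mesh size of the partition $\cP$ of $[0,t]$ tends to zero. Then
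\[
\sum_{[u,v]\in\cP^n}\sup_{t\in[u,v]}|\Xi_{u,t}|\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Let $e(\delta)$ be the supremum of $|\sum_{[u,v]\in\cP}\Xi_{u,v}|$ over partitions of $[0,T]$ with $|\cP|\le\delta$, so that $e(\delta)\to0$ as $\delta\to0$. Let $0<t-s\le\delta$, and complete $[s,t]$ to a partition of $[0,T]$ by finer and finer partitions of $[0,s]$ and $[t,T]$. The sum over $[0,s]$ tends to zero. So does the sum over $[t,T]$, being the difference of sums over $[0,T]$ and $[0,t]$. Hence $|\Xi_{s,t}|\le e(\delta)$, and the quantity in the statement is at most $e(|\cP^n|)^{1-1/\theta}w(0,T)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p\in(2,3)$ and $S\in D^p([0,T];\R^d)$, and let $(\cP^n)_{n\in\N}$ be any sequence of partitions with vanishing mesh size. The following are equivalent:
\begin{enumerate}[(i)]
\item $S$ satisfies \RIEs\ with respect to $p$ and $(\cP^n)_{n\in\N}$.
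\item For all admissible $(q,r)$ and all $(F,F')\in\cV^{q,r}_S$, the sums $\sum_{[u,v]\in\cP^n}F_u\cdot S_{u\wedge t,v\wedge t}$ converge uniformly in $t$.
\item There is a lift $\bS=(S,A)$, which is a $p'$-rough path for every $p'\in(p,3)$, such that for all admissible $(q,r)$ and all $(F,F'),(G,G')\in\cV^{q,r}_S$,
\[
\int_0^tF\dd G=\lim_{n\to\infty}\sum_{[u,v]\in\cP^n}F_uG_{u\wedge t,v\wedge t}\qquad\text{uniformly in }t\in[0,T].
\]
\end{enumerate}
In this case the lift is that of Lemma~\ref{lem:lift}, and $\|\int_0^\cdot F\dd G-I^n(F,G)\|_{\rho,\cP^n}\to0$ for every $\rho>p/2$.
\end{theorem}

The integral in (iii) is well defined. Indeed, for $p'>p$ close to $p$, the exponent $q\vee p'$ belongs to an admissible pair for $p'$, and the corresponding space of controlled paths contains $\cV^{q,r}_S$.

\begin{proof}
\textit{(i) implies (iii).} We take the lift of Lemma~\ref{lem:lift}, set $K:=F'G'\in D^q$, and define $\Xi$ as in \eqref{eq:remainder}. Since $A_{u,t}=B^n_{u,t}$ within each interval of $\cP^n$, we have
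\[
\int_0^tF\dd G-I^n(F,G)_t=\sum_{[u,v]\in\cP^n}\Xi_{u\wedge t,v\wedge t}+I^n(K,B^n)_t.
\]
By Lemma~\ref{lem:mesh}, the first term tends to zero uniformly and in $1$-variation on $\cP^n$. For the second, take $\rho>p/2$ with $1/q+1/\rho>1$; larger $\rho$ then follow by monotonicity. Applying \eqref{eq:young} to $(s,t)\mapsto K_sB^n_{s,t}$ gives
\[
|I^n(K,B^n)_{s,t}|\le\big(\|K\|_\infty+C\|K\|_q\big)\|B^n\|_{\rho,\cP^n\cap[s,t]},\qquad s<t\text{ in }\cP^n.
\]
Hence $\|I^n(K,B^n)\|_{\rho,\cP^n}\to0$ by Lemma~\ref{lem:lift}. Within an interval of $\cP^n$ the path $I^n(K,B^n)$ moves by at most $2\|K\|_\infty\|B^n\|_\infty$, so it also tends to zero uniformly.

\textit{(iii) implies (ii).} Take $G=S$. Taking also $F=S$ shows that $A_{0,t}=I_t-S_0\otimes S_{0,t}$, which determines the lift.

\textit{(ii) implies (i).} The integrands $F=S^ie_j$, with $(e_j)$ the canonical basis, give the uniform convergence of $I^n(S,S)$. Proposition~\ref{prop:necessity} below, whose proof is independent of this section, applies in the setting of Example~\ref{ex:models}(i). It yields
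\[
\sup_n\|A^n\|_{q/(q-1),\cP^n}<\infty
\]
for every admissible $q$. As $q\uparrow p/(p-2)$, the exponent $q/(q-1)$ decreases to $p/2$.
\end{proof}

For $d=1$ we write $Q^n_t:=\sum_{[u,v]\in\cP^n}S_{u\wedge t,v\wedge t}^2$. Then $2I^n(S,S)=S^2-S_0^2-Q^n$ and $2A^n_{s,t}=S_{s,t}^2-Q^n_{s,t}$, so that \RIEs\ holds if and only if $Q^n$ converges uniformly.

\begin{example}
Let $T=1$ and $J_j:=[1-2^{1-j},1-2^{-j}]$ for $j\ge1$. Both paths below are continuous, vanish at $1$ and at the endpoints of each $J_j$, and have finite $p$-variation for all $p>2$.
\begin{enumerate}[(i)]
\item \emph{A common control is not necessary.} On $J_j$, let $S$ move linearly back and forth between $0$ and $a_j:=2^{-j}j^{-1/4}$, in $4^j$ monotone pieces. Let $\cP^n$ consist of the point $1$, the endpoints of the pieces in $J_n$, and a partition of $[0,1-2^{1-n}]$ which contains $\cP^{n-1}\setminus\{1\}$ and on which the mesh size and $Q^n$ are at most $1/n$. These partitions are nested, and $\|Q^n\|_\infty\le n^{-1}+n^{-1/2}+a_{n+1}^2$, so \RIEs\ holds for all $p\in(2,3)$. A control as in \RIE\ would give $J_n$ a mass of at least $(n^{-1/2}/2)^{p/2}$. This is not summable, so \RIE\ fails for all $p\in(2,3)$.
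\item \emph{The variation bound is not redundant for $d\ge2$.} On $J_j$, let $S$ run $\lfloor4^j/j\rfloor$ times around a circle of radius $2^{-j}$ through the origin, then equally often backwards, and repeat this $j^2$ times. Let $\cP^n$ consist of $1$ and a sufficiently fine partition of $J_1\cup\dots\cup J_n$. Then $I^n(S,S)$ converges uniformly to the Stieltjes integral $\int S\otimes\d S$, which is $O(1/j)$ on $J_j$. There are $j^2$ disjoint subintervals of $J_j$ on which $|A|$ is of order $1/j$, so $\|A\|_{3/2}=\infty$. By Lemma~\ref{lem:lift} and Theorem~\ref{thm:main}, the Riemann sums of some controlled path fail to converge uniformly.
\end{enumerate}
\end{example}

\subsection{The Euler scheme}

The convergence of the Euler scheme, proved in \cite{AKLP} under \RIE, persists under \RIEs. We use the following special case of \cite[Theorem~2.2]{AKLP}. Let $p'\in(2,3)$, let $r\in[p'/2,2)$ with $1/p'+1/r>1$, and let $f\in C^3_b(\R^k;\cL(\R^d;\R^k))$. For a $p'$-rough path $\mathbf{X}$ and $E\in D^r$ with $E_0=0$, the equation $Z=y+E+\int_0^\cdot f(Z)\dd\mathbf{X}$ has a unique solution. The map $E\mapsto Z$ is Lipschitz from $r$-variation to $p'$-variation, uniformly for $E$ and $\mathbf{X}$ in bounded sets.

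\begin{corollary}\label{cor:euler}
Assume \RIEs, and let $f$ be as above. Let $Y$ solve $Y=y+\int_0^\cdot f(Y)\dd\bS$, and let $Y^n$ be the Euler approximation, defined by $Y^n=y+I^n(f(Y^n),S)$. Then $\|Y^n-Y\|_\infty+\|Y^n-Y\|_{p',\cP^n}\to0$ for every $p'\in(p,3)$.
\end{corollary}

\begin{proof}
Choose $r\in(p'/2,2)$ with $1/p'+1/r>1$, and let $E^n:=\int_0^\cdot f(Y)\dd\bS-I^n(f(Y),S)$. The rows of $f(Y)$ belong to $\cV_S^{p',p'/2}$, so Theorem~\ref{thm:main}, applied with $p'$, gives $\|E^n\|_\infty+\|E^n\|_{r,\cP^n}\to0$. Extend the restrictions to $\cP^n$ of $(S,A^n)$, $E^n$, $Y$ and $Y^n$ to c\`adl\`ag step functions. The first becomes a $p'$-rough path $\mathbf{X}^n$, bounded uniformly in $n$, whose second level vanishes on each interval of $\cP^n$. The last two therefore solve the above equation driven by $\mathbf{X}^n$, with $E=E^n$ and $E=0$ respectively. Hence $\|Y^n-Y\|_{p',\cP^n}\to0$. Finally, $(Y-Y^n)_{u,t}=(f(Y_u)-f(Y^n_u))S_{u,t}+E^n_{u,t}$ for $t\in[u,v]\in\cP^n$, which gives uniform convergence.
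\end{proof}

\section{Controlled paths of arbitrary regularity}\label{sec:general}

We now remove the restriction $p<3$. We also allow the integrands to be modelled on a path other than the integrator.

\subsection{Models and the general characterization}

Fix $\alpha,\beta\in(0,1)$ and an integer $m\ge1$ with $m\alpha+\beta\le1$, and let $S\in D^{1/\beta}([0,T];\R^d)$. Let $\cT=\cT_0\oplus\dots\oplus\cT_m$ be a finite-dimensional normed space with $\cT_0=\R^d$, and write $\tau^l$ for the component of $\tau\in\cT$ in $\cT_l$. A \emph{model} is a c\`adl\`ag path $g$ of linear maps of $\cT$, such that $g_t-\mathrm{Id}$ maps each $\cT_k$ into $\bigoplus_{l<k}\cT_l$, and such that $\Gamma_{s,t}:=g_tg_s^{-1}$ satisfies, for some control $w$,
\[
|(\Gamma_{s,t}\tau)^l|\le w(s,t)^{(k-l)\alpha}|\tau|,\qquad s\le t,\quad\tau\in\cT_k,\quad l<k.
\]
For $\gamma\in(1-\beta,1)$, let $\cV^\gamma$ be the Banach space of c\`adl\`ag paths $\bF\colon[0,T]\to\cT$ with
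\[
\|\bF\|_{\cV^\gamma}:=|\bF_0|+\sum_{l=0}^m\|R^l\|_{1/(\gamma-l\alpha)}<\infty,\qquad R_{s,t}:=\bF_t-\Gamma_{s,t}\bF_s.
\]
This norm dominates $\|\bF\|_\infty$ up to a constant. The integrand described by $\bF$ is $F:=\bF^0$, and $I^n(F,S)$ is formed with the inner product. The condition $\gamma+\beta>1$ is the usual one for rough integration. For $s\le t$ in $\cP^n$ we define a linear functional on $\cT$ by
\[
\mathcal{A}^n_{s,t}\tau:=\sum_{[u,v]\in\cP^n,\,[u,v]\subseteq[s,t]}(\Gamma_{s,u}\tau)^0\cdot S_{u,v},
\]
and we write $\mathcal{A}^{n,k}$ for its restriction to $\cT_k$. Note that $\mathcal{A}^n_{s,t}=\mathcal{A}^n_{s,u}+\mathcal{A}^n_{u,t}\Gamma_{s,u}$.

\begin{example}\label{ex:models}
Let $\alpha=\beta=1/p$ and $m=\lfloor p\rfloor-1$, where $p\ge2$.
\begin{enumerate}[(i)]
\item For $p\in(2,3)$, take $\cT_1=\cL(\R^d;\R^d)$ and $g_t(a,b)=(a+bS_t,b)$. Then $\cV^{1/r}=\cV^{q,r}_S$ for admissible $(q,r)$, and $\mathcal{A}^{n,1}$ is identified with $A^n$.
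\item Let $\bS$ be a c\`adl\`ag multiplicative functional over $S$ of finite $p$-variation, truncated at level $m$. Take $\cT_k=\cL((\R^d)^{\otimes k};\R^d)$ and $(\Gamma_{s,t}\tau)(x)=\tau(\bS_{s,t}\otimes x)$. Then $\cV^{\lfloor p\rfloor/p}$ is the usual space of paths controlled by $\bS$. Replacing words by forests gives the controlled paths of \cite{Gubinelli10}.
\item For $d=1$, let $\cT$ be the space of polynomials of degree at most $m$, graded by monomials, and let $g_t\tau=\tau(\cdot+S_t)$.
\end{enumerate}
\end{example}

\begin{theorem}\label{thm:general}
The sums $I^n(F,S)$ converge uniformly for all $\gamma\in(1-\beta,1)$ and all $\bF\in\cV^\gamma$ if and only if
\begin{enumerate}[(a)]
\item for each $\tau\in\cT$, the sums $I^n((g\tau)^0,S)$ converge uniformly, to a limit $I^\tau$, and
\item $\sup_n\|\mathcal{A}^{n,k}\|_{\rho,\cP^n}<\infty$ whenever $1\le k\le m$ and $0<1/\rho<k\alpha+\beta$.
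\end{enumerate}
In this case, with $\mathcal{A}_{s,t}\tau:=I^{g_s^{-1}\tau}_{s,t}$, the limit is the rough integral
\begin{equation}\label{eq:general integral}
\lim_{n\to\infty}I^n(F,S)_t=\lim_\pi\sum_{[s,s']\in\pi}\mathcal{A}_{s\wedge t,s'\wedge t}\bF_s,
\end{equation}
where the limit on the right is taken under refinement of partitions $\pi$ of $[0,T]$, and is uniform in $t$.
\end{theorem}

The necessity of (a) is clear, as $g\tau\in\cV^\gamma$ has zero remainder. The other assertions follow from the next two propositions, since $1-\gamma+k\alpha$ increases to $k\alpha+\beta$ as $\gamma\downarrow1-\beta$.

\subsection{Necessity}

\begin{proposition}\label{prop:necessity}
Let $\gamma\in(1-\beta,1)$, and suppose that $\sup_n|I^n(F,S)_T|<\infty$ for each $\bF\in\cV^\gamma$. Then $\sup_n\|\mathcal{A}^{n,k}\|_{\rho,\cP^n}<\infty$ for $1\le k\le m$ and $1/\rho=1-\gamma+k\alpha$.
\end{proposition}

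\begin{proof}
By the Banach--Steinhaus theorem, $|I^n(F,S)_T|\le C\|\bF\|_{\cV^\gamma}$ for all $n$ and $\bF$. Define $q\in(1,\infty)$ by $1/q=\gamma-k\alpha$, so that $q$ and $\rho$ are conjugate. Take points $0=s_0<\dots<s_N=T$ in $\cP^n$ and $\tau_0,\dots,\tau_{N-1}\in\cT_k$, and put $\tau_N:=0$. We call the sets $[s_i,s_{i+1})$ and $\{s_N\}$ blocks, and let $\bF_t:=\Gamma_{s_i,t}\tau_i$ on the $i$-th block. Then
\[
I^n(F,S)_T=\sum_{i<N}\mathcal{A}^n_{s_i,s_{i+1}}\tau_i.
\]
If $s$ and $t$ lie in the same block, then $R_{s,t}=0$. If they lie in blocks $i<j$, then $R_{s,t}=\Gamma_{s_j,t}\tau_j-\Gamma_{s_i,t}\tau_i$. Hence $R^l_{s,t}=0$ for $l>k$, and
\[
|R^l_{s,t}|\le(|\tau_i|+|\tau_j|)\,w(s_i,t)^{(k-l)\alpha},\qquad l\le k,
\]
with the convention $0^0=1$. Given a partition of $[0,T]$, list in order those of its intervals $[s,t]$ whose endpoints lie in different blocks. Each index occurs at most once as $i$ and at most once as $j$. The enlarged intervals $[s_i,t]$ in the odd positions of the list are disjoint, and so are those in the even positions, whence $\sum w(s_i,t)\le2w(0,T)$. As $\gamma-l\alpha=1/q+(k-l)\alpha$, H\"older's inequality gives
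\[
\|R^l\|_{1/(\gamma-l\alpha)}\le2\big(2w(0,T)\big)^{(k-l)\alpha}\Big(\sum_i|\tau_i|^q\Big)^{1/q}.
\]
Thus $|\sum_i\mathcal{A}^n_{s_i,s_{i+1}}\tau_i|\le C'(\sum_i|\tau_i|^q)^{1/q}$, with $C'$ independent of $n$, $(s_i)$ and $(\tau_i)$. The claim follows by duality.
\end{proof}

\subsection{Sufficiency}

\begin{proposition}\label{prop:sufficiency}
Let $\gamma\in(1-\beta,1)$ and assume \textup{(a)}. Suppose that for each $1\le k\le m$ there is a $\rho_k$ with $1/\rho_k>1-\gamma+k\alpha$ and $\sup_n\|\mathcal{A}^{n,k}\|_{\rho_k,\cP^n}<\infty$. Then, for every $\bF\in\cV^\gamma$, both limits in \eqref{eq:general integral} exist uniformly in $t$ and are equal.
\end{proposition}

\begin{proof}
Since $\mathcal{A}^{n,0}_{s,t}\tau=\tau\cdot S_{s,t}$, the hypothesis also holds for $k=0$, with $\rho_0=1/\beta$. Enlarging the $\rho_k$, we find $\gamma'\in(1-\beta,\gamma)$ and $\theta>1$ such that $\gamma'-k\alpha+1/\rho_k=\theta$ for all $k$.

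\textit{Step 1.} Let $\bF\in\cV^{\gamma'}$ and $\Xi_{s,t}:=\mathcal{A}^n_{s,t}\bF_s$. Then $\Xi_{u,v}=F_u\cdot S_{u,v}$ for $[u,v]\in\cP^n$. For $s<u<t$ in $\cP^n$,
\[
|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}|=|\mathcal{A}^n_{u,t}R_{s,u}|\le\sum_{k=0}^m\|R^k\|_{1/(\gamma'-k\alpha),[s,t]}\|\mathcal{A}^{n,k}\|_{\rho_k,\cP^n\cap[s,t]}.
\]
The right-hand side is bounded by the $\theta$-th power of the sum of the $m+1$ controls associated with its terms. By \eqref{eq:young}, $|I^n(F,S)_t|\le C\|\bF\|_{\cV^{\gamma'}}$ for $t\in\cP^n$. Other times $t$ add one term $F_u\cdot S_{u,t}$, so that, with a larger $C$,
\begin{equation}\label{eq:uniform}
\sup_n\|I^n(F,S)\|_\infty\le C\|\bF\|_{\cV^{\gamma'}}.
\end{equation}

\textit{Step 2.} Let $\bF\in\cV^\gamma$ and $f:=g^{-1}\bF$. For a partition $\pi$, let $t^\pi:=\max(\pi\cap[0,t])$ and $\bF^\pi_t:=g_tf_{t^\pi}$. As $f$ is c\`adl\`ag, $\bF^\pi\to\bF$ uniformly under refinement. The remainder of $\bF^\pi$ is
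\[
R^\pi_{s,t}=g_t(f_{t^\pi}-f_{s^\pi})=\Gamma_{t^\pi,t}R_{s^\pi,t^\pi}.
\]
It vanishes unless $t^\pi\in(s,t]$, so that $|(R^\pi_{s,t})^l|\le\sum_{k\ge l}w(s,t)^{(k-l)\alpha}|R^k_{s^\pi,t^\pi}|$. By H\"older's inequality, $\bF^\pi$ is bounded in $\cV^\gamma$ uniformly in $\pi$. By \eqref{eq:interpolation}, $\bF^\pi\to\bF$ in $\cV^{\gamma'}$ under refinement.

\textit{Step 3.} Fix $\pi$, and again write $s_n:=\min(\cP^n\cap[s,T])$. Then
\[
I^n(F^\pi,S)_t=\sum_{[s,s']\in\pi}I^n\big((gf_s)^0,S\big)_{s_n\wedge t,s'_n\wedge t}.
\]
Each $I^\tau$ is right-continuous, so $I^\tau_{s_n\wedge t}\to I^\tau_{s\wedge t}$ uniformly in $t$. By (a), $I^n(F^\pi,S)_t$ therefore converges uniformly to
\[
\sum_{[s,s']\in\pi}I^{f_s}_{s\wedge t,s'\wedge t}=\sum_{[s,s']\in\pi}\mathcal{A}_{s\wedge t,s'\wedge t}\bF_s.
\]
By \eqref{eq:uniform} and Step~2, $\sup_n\|I^n(F,S)-I^n(F^\pi,S)\|_\infty\to0$ under refinement. Hence $(I^n(F,S))_{n\in\N}$ is uniformly Cauchy, and \eqref{eq:general integral} holds.
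\end{proof}

\begin{remark}
For a single space $\cV^\gamma$, Propositions~\ref{prop:necessity} and~\ref{prop:sufficiency} identify the critical variation exponents, but we do not decide the case in which the bounds hold only at these exponents. The equivalences in Theorems~\ref{thm:main} and~\ref{thm:general} concern all exponents together, as does the definition of admissible strategies in \cite[Section~3.1]{ALP}.
\end{remark}

\subsection{Scalar paths and quadratic variation}

In dimension one, F\"ollmer's sums of squares decide the matter, however rough the path is.

\begin{corollary}
Let $p\ge2$ and $S\in D^p([0,T];\R)$, and consider the model of Example~\ref{ex:models}\textup{(iii)}. Then $I^n(F,S)$ converges uniformly for all $\bF\in\bigcup_\gamma\cV^\gamma$ if and only if $Q^n$ converges uniformly.
\end{corollary}

\begin{proof}
Necessity follows by taking $F=S$. Conversely, suppose that $Q^n$ converges uniformly. By Taylor's formula, for the monomial $x^k$ we have $|\mathcal{A}^n_{s,t}x^k|\le|S_{s,t}|^{k+1}+CQ^n_{s,t}$. As $p/(k+1)\ge1$, this gives (b).

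For (a), let $\varphi$ be a primitive of the polynomial $\tau$, and let $K:=\frac12\tau'(S)$. Then
\[
\varphi(S_t)-\varphi(S_0)=I^n(\tau(S),S)_t+\sum_{[u,v]\in\cP^n}K_uS_{u\wedge t,v\wedge t}^2+\sum_{[u,v]\in\cP^n}\chi(S_{u\wedge t},S_{v\wedge t}),
\]
where $\chi$ is a polynomial with $|\chi(x,y)|\le C|y-x|^3$ on the range of $S$. The middle sum is bounded by $\|K\|_\infty\|Q^n\|_\infty$. It converges uniformly when $K$ is replaced by a c\`adl\`ag step function, as in Step~3 above, and hence also for $K$ itself. For the last sum, choose a partition $\pi$ such that $S$ oscillates by at most $\epsilon$ on $[s,s')$ for each $[s,s']\in\pi$. The intervals with $(u,v]\cap\pi=\emptyset$ contribute at most $C\epsilon\|Q^n\|_\infty$. For $s\in\pi\setminus\{0\}$, the term with $u<s\le v$ converges uniformly to $\chi(S_{s-},S_s)\1_{\{t\ge s\}}$. Thus the last sum is uniformly Cauchy.
\end{proof}

\section{Semimartingales satisfy Property (RIE$^*$) at optimal rates}\label{sec:stochastic}

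\subsection{Young semimartingales and adapted partitions}

We work on a filtered probability space $(\Omega,\cF,(\cF_t),\P)$ satisfying the usual conditions, and use the standard facts of stochastic calculus found in \cite[Chapter~I]{JS}. For a locally square integrable martingale $M$ in $\R^d$, we write $[M]$ and $\br{M}$ for the traces of its two brackets, and $\Theta^M:=[M]+\br{M}$.

Let $X=M+V$ be a \emph{Young semimartingale}: $M$ is a locally square integrable martingale with $M_0=0$, and $V$ is adapted with paths in $D^{q_0}$ for some $q_0\in[1,2)$. Every c\`adl\`ag semimartingale is of this form. Put
\[
I:=\int_0^\cdot X_-\otimes\d M+\int_0^\cdot X_-\otimes\d V,\qquad A_{s,t}:=I_{s,t}-X_s\otimes X_{s,t},
\]
where the first integral is an It\^o integral and the second a Young integral. Almost surely, this \emph{It\^o lift} satisfies $\|X\|_p+\|A\|_{p/2}<\infty$ for all $p>2$; see \cite{CF,LP} and \cite[Section~4.2]{ALP}.

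An \emph{adapted partition} $\cP$ is given by stopping times $0=t_0\le t_1\le\cdots$ which almost surely equal $T$ from some index on. Its tracking error is the predictable process
\[
H^\cP_t:=X_{t-}-X_u\qquad\text{for }t\in(u,v],\ [u,v]\in\cP.
\]
We abbreviate $H^n:=H^{\cP^n}$.

\begin{theorem}\label{thm:semimartingale}
Let $(\cP^n)_{n\in\N}$ be adapted partitions with $|\cP^n|\to0$ almost surely. Suppose that one of the following conditions holds almost surely:
\begin{enumerate}[(i)]
\item $\|H^n\|_\infty^2\log n\to0$, or more generally $(\log n)\int_0^T|H^n|^2\dd\Theta^M\to0$;
\item $(\log n)\max_{[u,v]\in\cP^n}\br{M}_{u,v}\to0$.
\end{enumerate}
Then almost every path of $X$ satisfies \RIEs\ with respect to every $p\in(2,3)$ and $(\cP^n)_{n\in\N}$, and the associated rough path is the It\^o lift.
\end{theorem}

\begin{corollary}
Let $X$ be a L\'evy process, or an It\^o process whose diffusion coefficient has bounded paths. Let $(\cP^n)_{n\in\N}$ be deterministic or adapted partitions with $|\cP^n|\log n\to0$ almost surely. Then, outside one null set, the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:euler} hold for all controlled paths and all vector fields $f\in C^3_b$.
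\end{corollary}

\begin{proof}
Putting the large jumps into $V$, we have $\br{M}_{s,t}\le C(\omega)(t-s)$, so that (ii) holds.
\end{proof}

We do not claim the common control of Property \RIE\ under these hypotheses. By Theorem~\ref{thm:main}, it is not needed for the convergence of Riemann sums.

\subsection{Gaussian tails for variation norms}

For a real locally square integrable martingale $N$ with $N_0=0$, and $z,v>0$, one has
\begin{equation}\label{eq:gauss}
\P\big(|N_T|\ge z,\ \Theta^N_T\le v\big)\le2e^{-z^2/(2v)},
\end{equation}
without any restriction on the jumps. This is due to Barlow, Jacka and Yor \cite{BJY}; see also \cite{DvZ}.

\begin{lemma}\label{lem:martingale}
Let $N$ be as above, $v>0$ and $x\ge1$. Outside an event of probability at most $e^{-x}$, the following holds on $\{\Theta^N_T\le v\}$. For every $K\in\N$ and all non-overlapping intervals $[s_1,t_1],\dots,[s_K,t_K]$,
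\begin{equation}\label{eq:K variation}
\sum_{i=1}^K|N_{s_i,t_i}|\le9\sqrt{v(K+x)}.
\end{equation}
Consequently, if $\rho\in(1,2)$ and $\cP$ is a partition such that $N$ has a nonzero increment over at most $K_0$ of its intervals, then $\|N\|_\infty+\|N\|_{\rho,\cP}\le C_\rho\sqrt v\,(K_0^{1/\rho-1/2}+\sqrt x)$.
\end{lemma}

\begin{proof}
Given $K$, let $\lambda:=\sqrt{v/K}$, $\sigma_0:=0$ and $\sigma_{i+1}:=\inf\{t>\sigma_i:|N_{\sigma_i,t}|\ge\lambda\}\wedge T$. For $J\in\N$ and each of the $2^J$ choices of signs, the brackets of the martingale $\sum_{i<J}\pm N_{\sigma_i\wedge t,\sigma_{i+1}\wedge t}$ are bounded by those of $N$. By \eqref{eq:gauss}, outside an event of probability at most $\sum_{J,K\ge1}2^{J+1}e^{-2J-K-x}\le e^{-x}$, we have on $\{\Theta^N_T\le v\}$ that
\[
U:=\sum_{i<J}|N_{\sigma_i,\sigma_{i+1}}|\le\sqrt{2v(2J+K+x)}\qquad\text{for all }J,K\in\N.
\]
Take the first $J$ with $\sigma_J=T$. Then $U\ge(J-1)\lambda$, so that $U^2\le4\sqrt{vK}\,U+2v(2+K+x)$, and hence $U\le(4+\sqrt6)\sqrt{v(K+x)}$. The path $N$ stays within $\lambda$ of the step function which samples it at the times $\sigma_i$, and this step function has total variation $U$. The left-hand side of \eqref{eq:K variation} is thus at most $U+2K\lambda$, which proves \eqref{eq:K variation}.

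Along any subpartition of $\cP$ at most $K_0$ increments of $N$ are nonzero. By \eqref{eq:K variation}, the $k$-th largest of them is at most $9\sqrt v\,(k^{-1/2}+k^{-1}\sqrt x)$ in absolute value. Taking the $\ell^\rho$ norm over $k\le K_0$ bounds $\|N\|_{\rho,\cP}$, and the case $K=1$ bounds $\|N\|_\infty$.
\end{proof}

For a path $N$ and a partition $\cP$ we set $\|N\|^*_{\rho,\cP}:=\|N\|_\infty+\|N\|_{\rho,\cP}$.

\begin{proposition}\label{prop:tail}
Let $\rho\in(1,2)$ and $p>2$ be such that $\kappa:=1-p(1/\rho-1/2)>0$. Let $\cP$ be an adapted partition, $H:=H^\cP$, and let $\tilde M$ be any locally square integrable martingale in $\R^d$. Let $L,x\ge1$ and $\epsilon>0$. Outside an event of probability at most $2d^2e^{-x}$, the conditions
\[
\|X\|_p\le L,\qquad\Theta^{\tilde M}_T\le L,\qquad\int_0^T|H|^2\dd\Theta^{\tilde M}\le\epsilon^2
\]
imply that
\[
\bigg\|\int_0^\cdot H\otimes\d\tilde M\bigg\|^*_{\rho,\cP}\le C\big(\epsilon^\kappa+\epsilon\sqrt x\big),
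\]
where $C$ depends only on $d,p,\rho$ and $L$.
\end{proposition}

\begin{proof}
Let $\lambda_j:=2^{-j}\epsilon$ for $j\ge0$, and $\lambda_{-1}:=\infty$. Fix a matrix entry, and let $N^j$ be that entry of
\[
\int_0^\cdot\1_{\{\lambda_j<|H|\le\lambda_{j-1}\}}H\otimes\d\tilde M.
\]
By dominated convergence, $\sum_{j\ge0}N^j$ converges uniformly in probability to the same entry of $\int H\otimes\d\tilde M$. Under the three conditions, $\Theta^{N^j}_T\le4L\lambda_j^2$ for all $j$: for $j=0$ we use the third condition, and for $j\ge1$ the second. Moreover, $N^j$ is constant on $[u,v]\in\cP$ unless $|X_{u,t}|>\lambda_j$ for some $t\in[u,v)$, and there are at most $(L/\lambda_j)^p$ such intervals. Lemma~\ref{lem:martingale}, with $x+j$ in place of $x$, gives
\[
\|N^j\|^*_{\rho,\cP}\le C\big(\lambda_j^\kappa+\lambda_j\sqrt{x+j}\big)
\]
outside an event of probability at most $e^{-x-j}$. It remains to sum over $j$ and over the entries.
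\end{proof}

\subsection{Proof of Theorem~\ref{thm:semimartingale}}

\begin{proof}
\textit{Step 1.} Let $N^n:=\int_0^\cdot H^n\otimes\d M$ and $\Xi_{s,t}:=\int_s^tX_{s,u-}\otimes\d V_u$. Then
\[
B^n_t:=I_t-I^n(X,X)_t=N^n_t+\sum_{[u,v]\in\cP^n}\Xi_{u\wedge t,v\wedge t}.
\]
For $p>2$ with $1/p+1/q_0>1$, the Young integral is the limit of left-point sums as the mesh size vanishes, and $|\Xi_{s,t}|\le C\|X\|_{p,[s,t]}\|V\|_{q_0,[s,t]}$; see \cite[Proposition~2.4]{FZ}. By Lemma~\ref{lem:mesh}, the last sum tends to zero uniformly and in $1$-variation on $\cP^n$. In view of the identity \eqref{eq:AB} and the regularity of the It\^o lift, it suffices to prove, for each fixed $\rho\in(1,2)$, that
\begin{equation}\label{eq:goal}
\|N^n\|^*_{\rho,\cP^n}\longrightarrow0\qquad\text{almost surely}.
\end{equation}
As $\rho>1$, we may fix $p>2$ such that $\kappa>0$ in Proposition~\ref{prop:tail}.

\textit{Step 2.} Let $c\ge1$, and let $(M^\ell)_{\ell\in\N}$ be locally square integrable martingales with $\Theta^{M^\ell}_T\le\Theta^M_T$. We apply Proposition~\ref{prop:tail} to $\cP^n$ and $M^\ell$, with $\epsilon=c2^{-\ell}$, $x=\ell+2\log n$ and $L\in\N$. The exceptional probabilities are summable in $(n,\ell)$. By the Borel--Cantelli lemma, almost surely, there is a $C(\omega)$ such that, for all but finitely many pairs $(n,\ell)$,
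\begin{equation}\label{eq:BC}
\int_0^T|H^n|^2\dd\Theta^{M^\ell}\le c^24^{-\ell}\quad\Longrightarrow\quad\bigg\|\int_0^\cdot H^n\otimes\d M^\ell\bigg\|^*_{\rho,\cP^n}\le C\big(2^{-\kappa\ell}+2^{-\ell}\sqrt{\ell+\log n}\big).
\end{equation}
The bound on the right tends to zero along any sequence $\ell=\ell_n$ with $4^{-\ell_n}\log n\to0$. Under (i), such a sequence can be chosen, path by path, so that the premise holds for large $n$ with $M^\ell=M$ and $c=1$. This proves \eqref{eq:goal} in case (i).

\textit{Step 3.} From now on we assume (ii). Then $\br{M}$ is continuous, so $M$ has no jumps at predictable times. By stopping $M$ we may assume that $\br{M}_T\le L$ for a constant $L$. For $\ell\in\N$ let $h:=4^{-\ell}$, and put
\[
\sigma_i:=\inf\{t:\br{M}_t\ge ih\}\wedge T,\qquad\xi_i:=\sup_{t\in[\sigma_i,\sigma_{i+1}]}|M_{\sigma_i,t}|^2,\qquad0\le i\le L/h.
\]
We claim that $\sum_i\xi_i$ is almost surely bounded in $\ell$. By It\^o's formula, $\xi_i\le[M]_{\sigma_i,\sigma_{i+1}}+2\eta_i$, where
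\[
\eta_i:=\sup_{t\in[\sigma_i,\sigma_{i+1}]}\bigg|\int_{\sigma_i}^tM_{\sigma_i,u-}\cdot\d M_u\bigg|.
\]
Doob's inequality gives $\E[\xi_i|\cF_{\sigma_i}]\le4h$, and then $\E[\eta_i^2|\cF_{\sigma_i}]\le4h\,\E[\xi_i|\cF_{\sigma_i}]\le16h^2$. Hence $\sum_i\E[\eta_i|\cF_{\sigma_i}]\le4(L+1)$. The sum of martingale differences $\sum_i(\eta_i-\E[\eta_i|\cF_{\sigma_i}])$ has second moment at most $16(L+1)h$. This is summable in $\ell$, and the claim follows.

With $\sigma_{-1}:=0$, define the predictable process
\[
\Lambda^\ell_t:=2\sup_{s\in[\sigma_{i-1},t)}|X_{\sigma_{i-1},s}|,\qquad t\in(\sigma_i,\sigma_{i+1}].
\]
If $t\in(u,v]\cap(\sigma_i,\sigma_{i+1}]$ and $\br{M}_{u,v}\le h$, then $\br{M}_u\ge(i-1)h$, so that $u\ge\sigma_{i-1}$. Therefore
\begin{equation}\label{eq:domination}
\max_{[u,v]\in\cP^n}\br{M}_{u,v}\le4^{-\ell}\quad\Longrightarrow\quad|H^n|\le\Lambda^\ell.
\end{equation}
Furthermore,
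\[
\int_0^T(\Lambda^\ell)^2\dd\br{M}\le32h\sum_i\big(\xi_i+\|V\|_{q_0,[\sigma_i,\sigma_{i+1}]}^2\big)\le32h\Big(\sum_i\xi_i+\|V\|_{q_0}^2\Big).
\]
By the claim, the events $\Omega_K:=\{\int_0^T(\Lambda^\ell)^2\dd\br{M}<K4^{-\ell}\text{ for all }\ell\}$, $K\in\N$, cover almost all of $\Omega$. We fix $K$ and prove \eqref{eq:goal} on $\Omega_K$. We set $\Lambda^\ell$ to zero after the first time at which the continuous process $\int_0^\cdot(\Lambda^\ell)^2\dd\br{M}$ reaches $Kh$. This changes nothing on $\Omega_K$, and ensures that $\int_0^T(\Lambda^\ell)^2\dd\br{M}\le Kh$ everywhere.

\textit{Step 4.} The analogous bound for $[M]$ may fail, so we remove some jumps. Let $a:=h^{3/4}$ and
\[
U^\ell_t:=\sum_{s\le t}\Delta M_s\1_{\{\Lambda^\ell_s|\Delta M_s|>a\}}.
\]
The total variation of $U^\ell$ is at most $a^{-1}\int_0^T\Lambda^\ell\dd[M]$, which is integrable. Its compensator $\tilde U^\ell$ is continuous, since $M$ has no jumps at predictable times. Thus $M^\ell:=M-U^\ell+\tilde U^\ell$ has the same continuous martingale part as $M$, and its jumps are $\Delta M\1_{\{\Lambda^\ell|\Delta M|\le a\}}$. In particular, $[M]-[M^\ell]$ and $\br{M}-\br{M^\ell}$ are nondecreasing, and $\br{M^\ell}$ is continuous.

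The removed part is small. Indeed, for
\[
D_\ell:=\int_0^T\Lambda^\ell\big(|\d U^\ell|+|\d\tilde U^\ell|\big)\qquad\text{we have}\qquad\E[D_\ell]\le\frac{C}{a}\,\E\int_0^T(\Lambda^\ell)^2\dd[M]\le CKh^{1/4}.
\]
This is summable in $\ell$, so $D_\ell\to0$ almost surely.

Next, the finite variation martingale $Z:=\int_0^\cdot(\Lambda^\ell)^2\dd([M^\ell]-\br{M^\ell})$ has jumps $(\Lambda^\ell)^2|\Delta M^\ell|^2\le a^2$. Hence
\[
\E[Z_T^2]\le a^2\,\E\int_0^T(\Lambda^\ell)^2\dd[M]\le Ka^2h,
\]
and $\P(|Z_T|>h)\le Kh^{1/2}$. By the Borel--Cantelli lemma, almost surely for all large $\ell$,
\begin{equation}\label{eq:bracket}
\int_0^T(\Lambda^\ell)^2\dd\Theta^{M^\ell}=Z_T+2\int_0^T(\Lambda^\ell)^2\dd\br{M^\ell}\le(2K+1)4^{-\ell}.
\end{equation}

By (ii), we can choose, path by path, a sequence $\ell_n$ with $4^{-\ell_n}\log n\to0$ for which the premise of \eqref{eq:domination} holds for all large $n$. On $\Omega_K$, the path $N^n$ then differs from $\int_0^\cdot H^n\otimes\d M^{\ell_n}$ by a path of total variation at most $D_{\ell_n}$. By \eqref{eq:domination} and \eqref{eq:bracket}, the premise of \eqref{eq:BC} holds for large $n$, with $\ell=\ell_n$ and $c^2=2K+1$. This proves \eqref{eq:goal}.
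\end{proof}

\subsection{Optimality of the rates}

Both conditions of Theorem~\ref{thm:semimartingale} are sharp already for Brownian motion. The deterministic half of the next result is essentially the theorem of Fern\'andez de la Vega \cite{Vega}; one construction gives both halves.

\begin{proposition}
Let $X$ be a one-dimensional Brownian motion, and let $h_n>0$ decrease to zero with $\limsup_nh_n\log n>0$. There exist adapted partitions with $|\cP^n|\le h_n$ and $\|H^n\|_\infty^2\le h_n$ along which $I^n(X,X)_T$ almost surely diverges. There also exist deterministic partitions with $|\cP^n|\le h_n$ along which it almost surely diverges.
\end{proposition}

\begin{proof}
For $\delta>0$, define the $\delta$-grid by $\sigma_0:=0$ and
\[
\sigma_{i+1}:=\inf\{t>\sigma_i:|X_{\sigma_i,t}|\ge\sqrt\delta\}\wedge(\sigma_i+\delta)
\]
in the first case, or $\sigma_i:=i\delta$ in the second; in both cases the grid is cut off at $T$. The variables $\zeta_i:=\delta^{-1/2}X_{\sigma_{i-1},\sigma_i}$ are independent, symmetric and square integrable, with a common nondegenerate law which does not depend on $\delta$.

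Choose $c>0$ and integers $n_j$ with $n_{j+1}\ge2n_j$, $h_{n_j}\log n_j\ge c$ and $\sum_jh_{n_j}<\infty$. Let $\delta_j:=h_{n_j}/4$, $b:=\min(c/4,T/2)$ and $K_j:=\lfloor b/\delta_j\rfloor$. Then $2K_j\delta_j\le T$ and $K_j\le\log n_j$, so that $2^{K_j}\le n_j/2$ for large $j$. For $J\subseteq\{1,\dots,K_j\}$, delete the points $\sigma_{2i-1}$, $i\in J$, from the $\delta_j$-grid. For large $j$, we list the resulting $2^{K_j}$ partitions among the indices $n\in(n_j/2,n_j]$. For all remaining $n$ we use the $h_n/4$-grid. Since $(h_n)$ is decreasing, the required bounds on $|\cP^n|$ and $H^n$ hold.

The deletions change the sum of squared increments by $2\delta_j\sum_{i\in J}\zeta_{2i-1}\zeta_{2i}$. The maximum of this quantity over $J$ is
\[
2\delta_j\sum_{i\le K_j}(\zeta_{2i-1}\zeta_{2i})^+.
\]
Its variance is $O(\delta_j)$, so it converges almost surely to $2b\,\E[(\zeta_1\zeta_2)^+]>0$. Hence the sequence $Q^n_T=X_T^2-X_0^2-2I^n(X,X)_T$ is almost surely not Cauchy.
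\end{proof}

\end{document}
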